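\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Automorphisms of complete intersections]{Automorphisms of prime order of smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\geq1$, $c\geq1$ and $d\geq2$, we determine the primes that are orders of linear automorphisms of smooth complete intersections of $c$ hypersurfaces of degree $d$ in $\PP^{n+c}$. The criterion is an explicit list of congruences, and for $(c,d)=(1,3)$ it is the theorem of Gonz\'alez-Aguilera and Liendo on cubic $n$-folds. For $n,c\geq2$ it implies that such a prime divides $d(d-1)$ or is at most $n+c+3$. For an arbitrary multidegree we prove a dichotomy valid for all primes outside a finite set independent of $n$. It shows that for some multidegrees, such as $(3,4,4)$, only finitely many primes occur in all dimensions together.
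\end{abstract}

\maketitle

\section*{Introduction}

Gonz\'alez-Aguilera and Liendo \cite{GL11} proved that some smooth complex cubic $n$-fold has an automorphism of odd prime order $p$ exactly when $-2$ has order at most $n+2$ modulo $p$. Their criterion was extended to all degrees and to prime powers in \cite{GL13,GLM}, and Zheng \cite{Zhe} found all orders of linear automorphisms of smooth hypersurfaces. Much less is known in higher codimension, apart from the classical case of two quadrics. The closest result we know of is due to Duque Franco, Liendo and Palomino \cite{DLP}. They give a necessary condition on the order when the degrees are distinct, each defining hypersurface is smooth, and the equations satisfy sparsity and rigidity assumptions.

Our main result, Theorem~\ref{main}, is a necessary and sufficient criterion for complete intersections of $c$ hypersurfaces of degree $d$, with no restriction on the prime, the dimension, the codimension or the degree. For $c\geq2$ it is governed by the residues of $n+1$ and $c$ modulo $p$. For example, $p$ is the order of a linear automorphism of a smooth $n$-fold of multidegree $(d,d)$ if and only if it divides one of
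\begin{equation}\label{two}
\begin{gathered}
d(d-1)(n+1)(n+2)(n+3),\qquad \gcd(n,d+1),\qquad \gcd(n+4,2d-1),\\
\gcd(n-1,d^2-d-1),\qquad \gcd(n+5,d^2-3d+1).
\end{gathered}
\end{equation}
In place of the exponential bound $p<2^{n+1}$ of \cite{GL11}, we obtain in Corollary~\ref{bound} a sharp linear bound for $c\geq2$.

The proof reduces to a problem on coverings of $\fp$ by three sets, which we solve in Section~\ref{coverings}.

In Section~\ref{multi} we turn to arbitrary multidegrees $(d_1,\ldots,d_c)$. Outside a finite set of primes independent of $n$, we show that either the degrees are distinct and the $1-d_j$ generate a subgroup of $\fp^*$ of order at most $n+c+1$, or $p$ divides one of $n+1,\ldots,n+c+3$. For unequal degrees we prove only a partial converse.

\section{Admissible prime orders for a complete intersection}\label{orders}

Let $n,c\geq1$, put $N=n+c+1$, and let $V$ be a complex vector space with coordinates $x_0,\ldots,x_{n+c}$. Let $X=V(F_1,\ldots,F_c)\subset\PP(V)$ be a smooth complete intersection of multidegree $2\leq d_1\leq\cdots\leq d_c$. An automorphism of $X$ is \emph{linear} if it comes from $\operatorname{PGL}(V)$. Every automorphism is linear unless $X$ is a curve or a K3 surface, see \cite[Th\'eor\`eme~3.1]{Ben}. Given $n$ and the multidegree, we say that a prime $p$ \emph{occurs} if some such $X$ has a linear automorphism of order $p$.

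Since $X$ is irreducible and lies in no hyperplane, only the identity of $\operatorname{PGL}(V)$ fixes it pointwise. Hence a linear automorphism of order $p$ can be written as $x_i\mapsto\xi^{\sigma_i}x_i$, where $\xi$ is a primitive $p$-th root of unity and the $\sigma_i\in\fp$ are not all equal. The generators $F_j$ can be chosen to be eigenvectors, with eigenvalues $\xi^{b_j}$.

\begin{definition}
We call $\sigma_i$ and $b_j$ the \emph{weights} of $x_i$ and $F_j$, and we let $m(a)$ be the number of coordinates of weight $a$. For $S\subset\fp$ let $k*S=S+\cdots+S$, with $k$ summands. For $J\subset\{1,\ldots,c\}$ put
\[
L(S)=\{j: b_j\in d_j*S\},\qquad W(S,J)=\bigcup_{j\in J}\bigl(b_j-(d_j-1)*S\bigr).
\]
\end{definition}

We write $\lambda S$ for a dilate of $S$, $\one_S$ for its indicator function, and $f(S)=\sum_{a\in S}f(a)$. We use two standard facts on finite nonempty sets, see \cite{Nat}. The Cauchy--Davenport theorem says that $|A+B|\geq\min(p,|A|+|B|-1)$ in $\fp$. Kneser's theorem says that $|A+B|\geq|A+K|+|B+K|-|K|$ in any abelian group, where $K$ is the stabilizer of $A+B$.

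The first lemma adapts to weights in $\fp$ the quasi-smoothness criterion of Pizzato, Sano and Tasin \cite[Proposition~3.1]{PST}.

\begin{lemma}\label{smooth}
Fix $m$ and $b_1,\ldots,b_c$. There are forms $F_j$ of degree $d_j$ and weight $b_j$ defining a smooth complete intersection if and only if
\begin{equation}\label{global}
m(W(S,J))\geq m(S)-|L(S)|+|J|-1
\end{equation}
for every $S\subset\operatorname{supp}m$ with $m(S)>|L(S)|$ and every nonempty $J$ disjoint from $L(S)$.
\end{lemma}

\begin{proof}
Write $L=L(S)$ and $R=m(W(S,J))$, and let $V_S\subset V$ be the subspace with the coordinates of weight in $S$. If $j\notin L$, then $F_j$ vanishes on $V_S$, and so does $\partial F_j/\partial x_i$ unless $\sigma_i\in W(S,\{j\})$. The latter set is disjoint from $S$.

On $V_S$, the rows $j\in J$ of the Jacobian matrix thus reduce to a $|J|\times R$ matrix of forms of positive degree. They are dependent on a cone of codimension at most $\max(0,R-|J|+1)$. If \eqref{global} fails, this cone has dimension greater than $|L|$. It then contains a nonzero common zero of the $F_j$, $j\in L$, which gives a singular point.

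Conversely, assume \eqref{global}. Stratify $\PP(V)$ by the set $S$ of weights of the nonzero coordinates. On the stratum of $S$, the forms of degree $d_j$ and weight $b_j$ have no base point for $j\in L$. By Bertini's theorem, general such $F_j$ meet transversally there in a set $Z$, which is empty or has dimension $m(S)-|L|-1$. A singular point in the stratum is then a point $[v]\in Z$ with a relation $\sum_{j\in J}t_j\,dF_j(v)=0$, where $J\neq\emptyset$ is disjoint from $L$ and all $t_j\neq0$.

For $j\notin L$ and $\sigma_i\in W(S,\{j\})$ there is a monomial $Mx_i$ of degree $d_j$ and weight $b_j$ with $M(v)\neq0$. Its differential at $v$ is $M(v)\,dx_i$. So for fixed $([v],[t])$ the relation imposes $R$ independent linear conditions on $(F_j)_{j\notin L}$. These pairs depend on $m(S)-|L|+|J|-2<R$ parameters. Hence general forms give no singular point.
\end{proof}

\begin{remark}\label{affine}
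Suppose that $p\nmid d_j(d_j-1)$ for all $j$. The affine permutation $T_j(a)=b_j+(1-d_j)a$ of $\fp$ has the unique fixed point $\alpha_j=b_j/d_j$. Put
\[
\nu(a)=|\{j:\alpha_j=a\}|,\qquad \mu=m-\nu,
\]
so that $\mu(\fp)=n+1$ and $\nu(\fp)=c$. Multiplying the automorphism by a power of $\xi$ translates $\mu$ and $\nu$ simultaneously. If $r\geq1$ of the maps $T_j$ send $a$ to $a'\neq a$, then \eqref{global} with $S=\{a\}$ gives
\begin{equation}\label{local}
m(a')\geq\mu(a)+r-1\qquad\text{provided that }\mu(a)\geq1.
\end{equation}
\end{remark}

In the rest of this section all degrees equal $d$, and we write $a\circ b=(1-d)a+db$. In this case the conditions \eqref{local} imply all the others.

\begin{lemma}\label{equal}
A prime $p\nmid d(d-1)$ occurs if and only if there are functions $\mu,\nu:\fp\to\ZZ$ with sums $n+1$ and $c$ such that $\nu$ and $m=\mu+\nu$ are nonnegative, $m$ is not supported at a single point, and
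\begin{equation}\label{key}
m(a\circ b)\geq\mu(a)+\nu(b)-1\qquad\text{whenever }\mu(a),\nu(b)\geq1.
\end{equation}
\end{lemma}

\begin{proof}
Since $T_j(a)=a\circ\alpha_j$, condition \eqref{key} is \eqref{local} for $a\neq b$, and it is trivial for $a=b$. Conversely, assume \eqref{key}, choose the $\alpha_j$ with multiplicities $\nu$, and put $b_j=d\alpha_j$. For $S,J$ as in Lemma~\ref{smooth}, let
\[
A=\{a\in S:\mu(a)\geq1\},\qquad B=\{\alpha_j:j\in J\}.
\]
If $\alpha_j\in S$ then $j\in L(S)$. Hence $A\cap B=\emptyset$ and $0<m(S)-|L(S)|\leq\mu(A)$. Also $|J|\leq\nu(B)$ and $A\circ B\subset W(S,J)$. It therefore suffices to show that $m(A\circ B)\geq\mu(A)+\nu(B)-1$.

In $\fp\times\ZZ$ consider the sets
\begin{align*}
\widetilde A&=\{((1-d)a,s):a\in A,\ 0\leq s<\mu(a)\},\\
\widetilde B&=\{(db,t):b\in B,\ 0\leq t<\nu(b)\},
\end{align*}
of sizes $\mu(A)$ and $\nu(B)$. By \eqref{key}, $m(A\circ B)\geq|\widetilde A+\widetilde B|$. If this sumset has trivial stabilizer, Kneser's theorem finishes the proof. Otherwise the stabilizer is $\fp\times\{0\}$. Then, with $u=\max_A\mu$ and $v=\max_B\nu$,
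\[
|\widetilde A+\widetilde B|=p(u+v-1)\geq p\max(u,v)\geq\mu(A)+\nu(B),
\]
because $A$ and $B$ are disjoint.
\end{proof}

\begin{definition}\label{admissible}
Let $o(\lambda)$ denote the order of $\lambda\in\fp^*$. Let $r_1,r_2,r_3\in\{0,\ldots,p-1\}$ be the residues modulo $p$ of
\[
n+1,\qquad c,\qquad -(n+c+1).
\]
The prime $p$ is \emph{admissible for $(n,c,d)$} if $p\mid d(d-1)$, or if $c=1$ and $o(1-d)\leq n+2$, or if $c\geq2$ and one of the following holds:
\begin{enumerate}[(i)]
\item $r_1r_2=0$ or $r_1+r_2\geq p$;
\item $r_2=1$ and $r_1\equiv0,\pm1 \pmod{o(1-d)}$;
\item $r_1=1$ and $r_2\equiv\epsilon\pmod{o(d)}$;
\item $r_3=1$ and $r_2\equiv\epsilon\pmod{o(1-1/d)}$;
\item $r_1=r_2=2$ and $p\mid d^2-d-1$, or $r_1=r_3=2$ and $p\mid d^2+d-1$, or $r_2=r_3=2$ and $p\mid d^2-3d+1$.
\end{enumerate}
In (iii) and (iv) the allowed values are $\epsilon=0,1$ if $c<p$, and $\epsilon=0,\pm1$ if $c\geq p$.
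\end{definition}

\begin{theorem}\label{main}
Let $n\geq1$, $c\geq1$ and $d\geq2$. There is a smooth complete intersection of $c$ hypersurfaces of degree $d$ in $\PP^{n+c}$ with a linear automorphism of prime order $p$ if and only if $p$ is admissible for $(n,c,d)$.
\end{theorem}

\begin{proof}
If $p\mid d(d-1)$, take $m(0)=N-1$, $m(1)=1$ and all $b_j=0$. In Lemma~\ref{smooth}, $L(S)$ contains every index unless $S=\{1\}$ and $p\mid d-1$. In that case \eqref{global} reads $N-1\geq|J|$. So $p$ occurs, and we assume from now on that $p\nmid d(d-1)$.

If $c=1$, translate so that $\nu=\one_{\{0\}}$. Then \eqref{key} says that $m$ is constant on the cosets of $\langle1-d\rangle$ in $\fp^*$. As $o(1-d)\geq2$, a suitable $m$ exists exactly when $o(1-d)\leq n+2$. This is the known case \cite{GL11,GL13}.

Let $c\geq2$. Write $n+1=q_1p+r_1$ and $c=q_2p+r_2$, and replace the unknowns $\mu,\nu$ by
\[
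f_1=\mu-q_1,\qquad f_2=\nu-q_2,\qquad f_3=1-f_1-f_2.
\]
Then $m=q_1+q_2+1-f_3$, and \eqref{key} becomes
\begin{equation}\label{three}
f_1(a)+f_2(b)+f_3(a\circ b)\leq2\qquad\text{whenever }\mu(a),\nu(b)\geq1.
\end{equation}
If (i) holds, let $f_1,f_2$ be the indicators of sets of sizes $r_1,r_2$, chosen to cover $\fp$ when $r_1+r_2\geq p$. All $f_k$ are at most $1$, one of them is nowhere positive, and $m\geq1$ everywhere. So $p$ occurs. We may thus assume that (i) fails. Then $r_k\geq1$, $r_1+r_2+r_3=p$, and the conditions on the sums read $f_k(\fp)=r_k$.

\smallskip
\emph{Admissible primes occur.} It suffices to find functions $f_k\leq1$ with these sums such that $f_1+f_2+f_3=1$, $f_2\geq-q_2$, and $f_1(a)=f_2(b)=f_3(a\circ b)=1$ never holds. Indeed $m\geq q_1+q_2$ everywhere, and if $q_1+q_2=0$ then $m\leq2<N$, so $m$ is not supported at one point.

In cases (ii), (iii), (iv) let $(k,l,\lambda)$ be $(2,1,1-d)$, $(1,2,d)$, $(3,2,1-1/d)$ respectively. Thus $r_k=1$ and $r_l\equiv\epsilon\pmod{o(\lambda)}$ for an allowed $\epsilon\in\{0,\pm1\}$. Choose a union $\Gamma\subset\fp^*$ of cosets of $\langle\lambda\rangle$ with $r_l-\epsilon$ elements, and put
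\[
f_k=\one_{\{0\}},\qquad f_l=\one_\Gamma+\epsilon\one_{\{0\}}.
\]
The remaining function is $\one_{\fp^*\setminus\Gamma}-\epsilon\one_{\{0\}}$. If the $k$-th entry of $(a,b,a\circ b)$ is zero, one of the other two entries is $\lambda$ times the other, so the two corresponding values cannot both be $1$. In case (v) take the indicators of the partition in Proposition~\ref{cover}, with $(\gamma_1,\gamma_2,\gamma_3)$ a permutation of $(1-d,d,-1)$.

\smallskip
\emph{Primes that occur are admissible.} Let $\mu,\nu$ be as in Lemma~\ref{equal}, and put $A_k=\{f_k\geq1\}$. These sets are nonempty and cover $\fp$, and $A_1\circ A_2$ is disjoint from $A_3$.

Suppose first that $A_2$ is a single point, say $0$, and put $\lambda=1-d$. Since $f_2\leq0$ on $\fp^*$, \eqref{three} with $b=0$ gives
\begin{equation}\label{orbit}
f_1(\lambda a)\geq f_1(a)+f_2(0)-1\qquad\text{if }a\neq0\text{ and }\mu(a)\geq1.
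\end{equation}
Assume $A_1\neq\{0\}$. Following an orbit of $\lambda$, we see that $f_2(0)=1$ and that $A_1\setminus\{0\}$ is a union of cosets of $\langle\lambda\rangle$. As $r_2\geq1$, we get $f_2=\one_{\{0\}}$ and $r_2=1$. Since $c\geq2$, we have $q_2\geq1$, so $\nu\geq1$ everywhere. Now \eqref{three} gives $f_1(a)+f_3(w)\leq2$ for all $a\in A_1$ and $w\in\fp$, whence $f_1,f_3\leq1$. Therefore $f_1=\one_{A_1}$ on $\fp^*$ and $f_1(0)=-f_3(0)\in\{0,\pm1\}$. Summing $f_1$ gives (ii).

If $A_1=\{0\}\neq A_2$, exchange the roles of $f_1$ and $f_2$, and use $n+1\geq2$ in place of $c\geq2$. We get $r_1=1$ and $r_2\equiv f_2(0)\pmod{o(d)}$ with $f_2(0)\in\{0,\pm1\}$. Since $\nu(0)\geq0$, the value $-1$ requires $q_2\geq1$. This is (iii).

Let $A_1=A_2=\{0\}$. If $f_2(0)\geq2$, then \eqref{orbit} forces $\mu\leq0$ on $\fp^*$, so $f_1(0)\geq n+1-q_1\geq2$. Symmetrically, $f_1(0)\geq2$ forces $\nu\leq0$ on $\fp^*$ and $f_2(0)\geq2$. Either assumption would thus make $m$ vanish on $\fp^*$. Hence $f_1(0)=f_2(0)=1$, so $r_1=r_2=1$ and (ii) holds.

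It remains to treat $|A_1|,|A_2|\geq2$. If $|A_3|\geq2$, the three sets are disjoint by Proposition~\ref{cover}. Otherwise we may assume $A_3=\{0\}$. Then $a\circ\lambda a=0$ for $\lambda=1-1/d$, so $a\in A_1\setminus\{0\}$ implies $\lambda a\in A_1\setminus A_2$. Thus $A_1\setminus\{0\}$ and $A_2\setminus\{0\}$ are disjoint unions of cosets of $\langle\lambda\rangle$. In both situations, exactly one of $f_1,f_2$ is positive at each point outside $A_3$.

We claim that $f_1,f_2\leq1$. Suppose that the largest value $M$ of these two functions is at least $2$. By symmetry, assume that $A=\{f_1=M\}$ is nonempty. For $a\in A$ and $b\in A_2$, the point $w=a\circ b$ lies outside $A_3$, so
\[
M\geq f_1(w)+f_2(w)\geq M+f_2(b)-1.
\]
Hence $f_2\leq1$, and then $w\in A$. So $A\circ A_2\subset A\setminus A_3$, contrary to Cauchy--Davenport. The claim follows, and outside $A_3$ the triple $(f_1,f_2,f_3)$ equals $(1,0,0)$ or $(0,1,0)$.

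Next we claim that $C=\{f_3\geq2\}$ is empty. Otherwise $m\geq0$ gives $q_1+q_2\geq1$, and by symmetry we may assume $q_2\geq1$. Given $w\in C$ and $a\in A_1$, solve $a\circ b=w$. Then $f_2(b)\leq-1$, either by \eqref{three} or because $\nu(b)\leq0$. So $b\in A_3$. If $A_3=\{0\}$, this contradicts $|A_1|\geq2$. If the three sets are disjoint, then $f_1(b)\leq0$ and so $b\in C$. This gives $C+(d-1)A_1\subset dC$, again contrary to Cauchy--Davenport.

Thus all $f_k\leq1$. If $|A_3|\geq2$, it follows that $f_k=\one_{A_k}$ and $r_k=|A_k|$, and Proposition~\ref{cover} gives (v). If $A_3=\{0\}$, then $r_3=1$ and $f_2(0)=-f_1(0)\in\{0,\pm1\}$, where $f_2(0)=-1$ requires $q_2\geq1$. Summing $f_2$ gives (iv).
\end{proof}

For $c=2$, Definition~\ref{admissible} reduces to the list \eqref{two}. The theorem also bounds the primes that occur.

\begin{corollary}\label{bound}
Let $c\geq2$ and $p\nmid d(d-1)$. If $p$ occurs for $(n,c,d)$, then $p\leq n+c+3$, except when $(n,c)=(1,2)$ and $p\mid d^2-d-1$. A prime $p=n+c+3$ occurs exactly when $n=1$ and $p\mid d^2+d-1$, or $c=2$ and $p\mid d^2-3d+1$.
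\end{corollary}

\begin{proof}
If $p\geq N+2$, then $(r_1,r_2,r_3)=(n+1,c,p-N)$ has all entries at least $2$, so only (v) can hold.
\end{proof}

For instance, the bound is attained with $p=11$ by an intersection of two quintics in $\PP^8$. For intersections of cubics the primes $2$ and $3$ always occur, and the other primes that occur for small $n$ and $c$ are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $c=1$ & $c=2$ & $c=3$ & $c=4$\\
\hline
2 & $5$ & $5$ & $5$ & $5,7$\\
3 & $5,11$ & $5$ & $5,7$ & $5,7$\\
4 & $5,7,11$ & $5,7$ & $5,7$ & $5,7$\\
5 & $5,7,11,43$ & $7$ & $5,7$ & $5,7$\\
6 & $5,7,11,17,43$ & $5,7$ & $5,7$ & $5,7,11$\\
7 & $5,7,11,17,19,43$ & $5$ & $5,11$ & $5,11,13$\\
\hline
\end{tabular}
\end{center}

\section{Classification of coverings of $\fp$ by three sets}\label{coverings}

Here we prove the combinatorial statement used in Theorem~\ref{main}. Huicochea and Montejano \cite{HM} classified the $3$-colorings of $\fp$ for which a linear equation has no solution with three different colors. We exclude only one of the six orderings of the colors, and the sets may overlap, so their theorem does not apply. We borrow from them the use of the following inverse theorems, stated as in \cite[\S1.1]{HSZ}. An \emph{almost progression} is an arithmetic progression with at most one term removed. Let $A,B\subset\fp$.

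\begin{itemize}
\item (Vosper) If $|A|,|B|\geq2$ and $|A+B|=|A|+|B|-1\leq p-2$, then $A$ and $B$ are progressions with a common difference.
\item (Hamidoune--R{\o}dseth \cite{HR}) If $|A|\geq3$, $|B|\geq4$ and $|A+B|\leq|A|+|B|\leq p-4$, then $A$ and $B$ are almost progressions with a common difference.
\end{itemize}

We also use that the numbers $|1-\xi^a|$, $1\leq a\leq(p-1)/2$, are multiplicatively independent. Taking norms shows that the exponents in a relation sum to zero, so this is the independence of the cyclotomic units \cite[Lemma~8.1 and Theorem~8.2]{Was}.

\begin{proposition}\label{cover}
Let $\gamma_1,\gamma_2,\gamma_3\in\fp^*$ have sum zero. Suppose that $\fp=A_1\cup A_2\cup A_3$, that $|A_k|\geq2$ for all $k$, and that
\begin{equation}\label{free}
0\notin\gamma_1A_1+\gamma_2A_2+\gamma_3A_3.
\end{equation}
Then the $A_k$ are pairwise disjoint and, after renumbering, $|A_1|=|A_2|=2$ and $\gamma_3^2+\gamma_1\gamma_2=0$. Conversely, if $\gamma_3^2+\gamma_1\gamma_2=0$, some partition of $\fp$ with $|A_1|=|A_2|=2$ satisfies \eqref{free}.
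\end{proposition}

\begin{proof}
Put $s_k=|A_k|$, number the sets so that $s_1\leq s_2\leq s_3$, and scale the coefficients to $(1-\lambda,\lambda,-1)$, with $\lambda\neq0,1$. The hypotheses are invariant under affine changes of coordinate on $\fp$. The set $D=\gamma_1A_1+\gamma_2A_2$ misses $A_3$, so
\begin{equation}\label{sizes}
D\subset A_1\cup A_2,\qquad s_1+s_2-1\leq|D|\leq\min(s_1+s_2,\ p-s_2).
\end{equation}
The relation $\gamma_3^2+\gamma_1\gamma_2=0$ reads $\lambda^2=\lambda+1$. If it holds, take $A_1=\{0,1\}$ and $A_2=\{\lambda^{-1},\lambda^{-2}\}=1-A_2$. Then $D=\lambda A_2\cup(1-\lambda A_2)=A_1\sqcup A_2$, which proves the converse. We prove the direct statement in three steps.

\smallskip
\emph{Step 1: the case $s_1=2$.} We may assume $A_1=\{0,1\}$. Put $\delta=1-\lambda$, $Y=A_2\setminus A_1$ and $h=|Y|$. By \eqref{sizes}, $p\geq5$ and $h\leq(p-1)/2$. We have $\lambda Y\subset Y\cup\{1\}$, and comparing products shows that the missing element is $w=\lambda^{-h}$. The same holds for $1-Y$. Thus
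\begin{equation}\label{sets}
Y\cup\{1\}=\lambda Y\sqcup\{w\},\qquad Y\cup\{0\}=(\delta+\lambda Y)\sqcup\{1-w\}.
\end{equation}
Put $u=1-w$. Comparing sums in \eqref{sets} gives
\begin{equation}\label{h}
h\delta=-2u.
\end{equation}
If $1\in A_2$, then $Y\cup\{1\}$ is stable under $\lambda$, so $w=\lambda$ and $h\equiv-2$, which is impossible. By symmetry $0\notin A_2$. Hence $Y=A_2$, $h\geq2$ and $u\neq0$.

Suppose that $h\geq3$. Then $p\geq7$, and \eqref{h} gives $u\neq\pm\delta$ and $2u\neq\pm\delta$. Let $\Phi(t)=\sum_{a\in Y}\xi^{ta}$. The two linear equations for $\Phi(t)$ and $\Phi(\lambda t)$ provided by \eqref{sets} yield
\begin{align*}
(\xi^{\delta t}-1)\Phi(\lambda t)&=(1+\xi^{wt})(1-\xi^{ut}),\\
(\xi^{\delta t}-1)\Phi(t)&=(1+\xi^{(w+\delta)t})(1-\xi^{ut}).
\end{align*}
Computing $\Phi(\lambda)$ from both, and putting $v=\lambda(w+\delta)$, we obtain
\[
(1+\xi^w)(1-\xi^u)(1-\xi^{\lambda\delta})=(1+\xi^v)(1-\xi^{\lambda u})(1-\xi^\delta).
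\]
Taking norms shows that $v\neq0$. Write $1+\xi^a=(1-\xi^{2a})/(1-\xi^a)$. By multiplicative independence, the lists
\[
(2w,\ v,\ u,\ \lambda\delta)\qquad\text{and}\qquad(2v,\ w,\ \lambda u,\ \delta)
\]
agree up to order and signs. If $v=\pm w$, then $u=\pm\lambda u$, so $\lambda=w=-1$ and $u=\delta$, which is excluded. Hence, up to signs, $\{2w,v\}=\{\delta,\lambda u\}$ and $\{u,\lambda\delta\}=\{w,2v\}$. There are three cases.

(a) $u=\pm w$. Then $u=w=1/2$. As $2w\neq\pm\delta$, we get $\lambda=\pm2$ and $v=\pm\delta$. The value $\lambda=2$ gives $\delta=-2u$. The value $\lambda=-2$ gives $-7=\pm3$. Both are impossible.

(b) $u=\pm2v$, $w=\pm\lambda\delta$ and $2w=\pm\delta$. Then $2\lambda=\pm1$ and $1-w=\pm(w+\delta)$. The minus sign in the last equation gives $\lambda=2$, so $4=\pm1$. The plus sign gives $\lambda=2w=\pm\delta$, so $\lambda=1/2$, $w=1/4$ and $h\equiv-3$. Both force $p\leq5$.

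(c) $u=\pm2v$, $w=\pm\lambda\delta$ and $v=\pm\delta$. If $u=2\delta$, then $h\equiv-4$, so $p=7$ and $h=3$. Then $2\lambda-1=w=\lambda^{-3}=\pm1$, contrary to $\lambda\neq0,1$. If $u=-2\delta$, then $h=4$, $p\geq11$, $w=3-2\lambda$ and $v=\lambda(4-3\lambda)$. So $\lambda$ is a root of one of $t^2-3t+3$, $t^2+t-3$, and of one of $3t^2-5t+1$, $3t^2-3t-1$. Eliminating $t^2$ in the four combinations gives $\lambda=2,\frac53,\frac54,\frac43$. The first polynomial takes there the values $1,\frac79,-\frac3{16},\frac19$, none of which is zero.

Therefore $h=2$. By \eqref{h}, $\lambda^{-2}=w=2-\lambda$, that is, $(\lambda-1)(\lambda^2-\lambda-1)=0$. This is the required relation. It excludes $\lambda=3/2$, so $w\neq1-w$. Since also $w\neq1$, \eqref{sets} gives $D=A_1\cup A_2$. So $A_3$ is disjoint from $A_1$ and $A_2$.

\smallskip
From now on $s_1\geq3$, so $p\geq11$, and we seek a contradiction.

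\emph{Step 2: $\gamma_1A_1$ and $\gamma_2A_2$ are almost progressions with a common difference.} By \eqref{sizes} and the inverse theorems, only the case $s_1=s_2=3$, $|D|=6$ needs proof. Suppose that one of the two sets is a progression, and rescale its difference to $1$. Then $6=\sum\min(3,g)$, summed over the three cyclic gaps $g$ of the other set. Two of these gaps are thus $1$ and $2$, as required.

Suppose that neither is a progression. Each then has six distinct nonzero differences. The three translates of $\gamma_1A_1$ that make up $D$ meet pairwise in at most one point, so any two of them meet. Hence both sets have the same differences. The three cyclic differences of a triple sum to zero, and changing the sign of one or two of them destroys this. So $\gamma_2A_2$ is a translate of $\pm\gamma_1A_1$, and the minus sign would give $|D|=7$.

We can therefore write $A_k=a_k+\rho_kU$, where $\rho_k=1/\gamma_k$ and the elements of $U$ sum to zero. Translate so that $\gamma_1a_1+\gamma_2a_2=0$. Then
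\[
2U\sqcup(-U)=D=(a_1+\rho_1U)\sqcup(a_2+\rho_2U).
\]
Let $\pi_i$ be the $i$-th power sum of $U$. Since $U$ is not a progression, $0\notin U$, so $\pi_3=3\prod_{x\in U}x\neq0$. Comparing sums gives $a_1+a_2=0$, hence $a_1(\rho_1-\rho_2)=0$. Comparing sums of cubes then gives $\rho_1^3+\rho_2^3=7$. This excludes $\rho_1=\rho_2$, since the common value would be $2$. So $a_1=a_2=0$, and $\rho_1^i+\rho_2^i=2^i+(-1)^i$ whenever $\pi_i\neq0$.

Put $\theta=\rho_1+\rho_2=\rho_1\rho_2$. If $\pi_2\neq0$, then $\pi_4=\pi_2^2/2\neq0$, so $\theta^2-2\theta=5$ and $25-2\theta^2=17$. Thus $\theta^2=4$ and $2\theta=-1$, and $p\mid15$. If $\pi_2=0$, then $\pi_6=\pi_3^2/3\neq0$, so $\theta^3-3\theta^2=7$ and $49-2\theta^3=65$. Thus $\theta^3=-8$ and $\theta^2=-5$, and $p\mid189$. Both contradict $p\geq11$.

\smallskip
\emph{Step 3: almost progressions are impossible.} Write $\gamma_kA_k=u_k+\delta U_k$ with a new $\delta\in\fp^*$ and sets of integers
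\[
\{0,K\}\subset U_1\subset[0,K],\qquad\{0,M\}\subset U_2\subset[0,M],
\]
each missing at most one integer of its interval. Exchanging the two sets if necessary when $s_1=s_2$, we have $2\leq K\leq M\leq s_2$, and $K+M<p$.

Each integer in $[2,K+M-2]$ is a sum of elements of the two intervals in at least three ways, so it lies in $U_1+U_2$. The integer $1$ is missing from $U_1+U_2$ only if both sets miss $1$. Similarly $K+M-1$ is missing only if $K-1\notin U_1$ and $M-1\notin U_2$. Either event needs $K\geq3$, so they do not both happen. Reversing the progressions if necessary, we assume $1\in U_1+U_2$. Now $|D|\geq K+M$, and \eqref{sizes} gives
\[
p\geq K+2M.
\]

Put $t_0=\lfloor K/2\rfloor$ and $t_1=t_0+M$. Every integer $t\in[t_0-1,t_1]$ lies in $U_1+U_2$, so $z_t=u_1+u_2+\delta t\in A_1\cup A_2$. The elements $(\gamma_1z_t-u_1)/\delta$ and $(\gamma_2z_t-u_2)/\delta$ have sum $t$. Hence the second has an integer representative $\eta_t$ with $t-\eta_t\in U_1$ or $\eta_t\in U_2$. In particular
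\begin{equation}\label{eta}
\min(0,t-K)\leq\eta_t\leq\max(t,M),\qquad \eta_{t+1}-\eta_t\equiv\lambda\pmod p.
\end{equation}
For $t_0<t<t_1$, the distance $\Delta$ from $t$ to $[K,M]$ is at most $(K-1)/2$, and \eqref{eta} gives
\[
|\eta_{t+1}-2\eta_t+\eta_{t-1}|\leq2M+\max(1,2\Delta)\leq2M+K-1<p.
\]
These second differences are divisible by $p$, so they vanish. Thus $\eta_{t_1}-\eta_{t_0}=\kappa M$ for an integer $\kappa\equiv\lambda$. By \eqref{eta}, $-M\leq\kappa M\leq K+M\leq 2M$. Since $\lambda\neq0,1$, either $\kappa=-1$ and $\eta_{t_0}=M$, or $\kappa=2$ and $\eta_{t_0}=t_0-K$. Accordingly $\eta_{t_0-1}$ is congruent to $M+1$ or to $t_0-K-2$. But it lies strictly between these two integers, whose difference is at most $K+M+2\leq p$. This is a contradiction.
\end{proof}

\section{An application to arbitrary multidegrees}\label{multi}

We now apply Lemma~\ref{smooth} to any multidegree $2\leq d_1\leq\cdots\leq d_c$ with $c\geq2$. Put
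\[
p_0=(2d_c)^{1200c^2d_c^2}.
\]
This constant is not optimized; what matters is that it does not depend on $n$. For $p>p_0$, let $H\subset\fp^*$ be the subgroup generated by $1-d_1,\ldots,1-d_c$.

\begin{theorem}\label{dichotomy}
If a prime $p>p_0$ occurs in dimension $n\geq1$, then one of the following holds:
\begin{enumerate}[(a)]
\item the degrees are pairwise distinct and $|H|\leq n+c+1$;
\item $d_1=2$ or $d_1=d_2$, and $p$ divides one of $n+1,\ldots,n+c+3$.
\end{enumerate}
\end{theorem}

The first step of the proof uses the averaging argument of Coulhon and Saloff-Coste \cite{CS}. The second is a rectification argument in the sense of \cite{BLR}.

\begin{proof}
If $d_c=2$, then $r_2=c\geq2$ and $o(2)>c$. So only (i) or (iv) of Definition~\ref{admissible} can hold, and Theorem~\ref{main} gives (b). Assume now that $e=d_c-1\geq2$, and keep the notation of Remark~\ref{affine}.

Suppose that all $\alpha_j$ coincide, and translate them to $0$. Applying \eqref{local} along the orbits of $T_j(a)=(1-d_j)a$ shows that $m$ is constant on the cosets of $H$, and that the $T_j(a)$ are distinct whenever $a\neq0$ and $m(a)\geq1$. Such an $a$ exists, so (a) holds. We assume henceforth that $B=\{\alpha_1,\ldots,\alpha_c\}$ has at least two points, and prove (b).

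\smallskip
\emph{Step 1: $\mu$ is constant outside a bounded set.} Let $g=\max(\mu,0)$. For a permutation $T$ of $\fp$ put $\|T\|=\sum_a|g(Ta)-g(a)|$. This is subadditive under composition and invariant under inversion. By \eqref{local}, $g(a)-g(T_ja)\leq\nu(T_ja)$ for all $a$. These differences sum to zero, so $\|T_j\|\leq2c$.

Choose $i$ with $\alpha_i\neq\alpha_c$. The commutator $\tau$ of $T_i$ and $T_c$ is a nontrivial translation. We have $\|\tau\|\leq8c$ and $T_c\tau T_c^{-1}=\tau^{-e}$. Hence $\|\tau^{et+r}\|\leq\|\tau^t\|+8ce$ for $0\leq r<e$, and so $\|\tau^t\|\leq8ce(1+\log_2t)$ for $t\geq1$.

Let $k\geq0$ be the median value of $g$. Let $Y$ be $\{g>k\}$ or $\{g<k\}$, and suppose $y=|Y|\geq1$. Since $2y\leq p$, we have $\sum_{t=0}^{2y-1}|Y\cap\tau^tY|\leq y^2$, so some term is at most $y/2$. For that $t$,
\[
y\leq\|\tau^t\|\leq8ce(2+\log_2y)\leq24ce\sqrt y.
\]
So $y\leq576c^2e^2$. Let $E$ consist of $\{g\neq k\}$, of $B$, and of all $a,a'$ such that $T_ia=T_ja=a'$ for some $d_i\neq d_j$. Then $|E|\leq1200c^2d_c^2$, and $m=\mu=k$ outside $E$.

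\smallskip
\emph{Step 2: passing to the real line.} Take unknowns $z_a$, $a\in E$. Impose the equation $z_{a'}+(d_j-1)z_a-d_jz_{\alpha_j}=0$ whenever $a,a'\in E$ and $T_ja=a'$. All minors of this system have absolute value at most $(2d_c)^{|E|}<p$, so it has the same rank over $\mathbb Q$ and over $\fp$. The solution $z_a=a$ therefore lifts to an integer solution, whose entries are distinct.

We use it to identify $E$ with a subset of $\RR$, and we regard $T_j$ also as the real map $x\mapsto\alpha_j-(d_j-1)(x-\alpha_j)$. For $a,a'\in E$, the equality $T_ja=a'$ holds in $\RR$ if and only if it holds in $\fp$. Let $\alpha_-<\alpha_+$ be the extreme points of $B$, and choose maps $T_-,T_+$ among the $T_j$ fixing them.

We need an observation. Let $R_\pm$ be decreasing affine maps fixing $\alpha_\pm$, and let $Y\subset\RR$ be finite and nonempty with $R_\pm Y\subset Y\cup B$. Then
\begin{equation}\label{pair}
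Y=\{y_-,y_+\},\quad y_-<\alpha_-<\alpha_+<y_+,\quad R_+y_-=y_+,\quad R_-y_+=y_-.
\end{equation}
Indeed, the injectivity of $R_\pm$ gives
\[
|Y_{<\alpha_+}|\leq|Y_{>\alpha_+}|\leq|Y_{>\alpha_-}|\leq|Y_{<\alpha_-}|\leq|Y_{<\alpha_+}|.
\]
So $Y$ misses $[\alpha_-,\alpha_+]$, and $R_+R_-$ permutes $Y_{>\alpha_+}$. This map is increasing, so it fixes that set pointwise. It is not the identity, since $\alpha_-\neq\alpha_+$. Hence the set is a single point, and \eqref{pair} follows.

\smallskip
\emph{Step 3: the congruence.} By \eqref{local}, each $T_j$ maps $\{\mu>k\}$ into $\{\mu>k\}\cup B$. If this set were nonempty, \eqref{pair} would give
\[
y_+-\alpha_+\geq\alpha_+-y_->\alpha_--y_-\geq y_+-\alpha_-,
\]
which is absurd. So $\mu\leq k$. Consequently $k\geq1$ and $N\leq kp+c$. Moreover no two $T_j$ coincide: otherwise \eqref{local} would fail at a point $a$ with $a,T_ja\notin E$.

Now let $Y=\{m<k\}\subset E$. For $a'\in Y$ and $a=T_j^{-1}a'$ we have $\mu(a)\leq m(a')$. Hence
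\begin{equation}\label{back}
a\in Y\qquad\text{or}\qquad\nu(a)\geq k-m(a')\geq1.
\end{equation}
If $Y$ is empty, then $N\geq kp$. Otherwise \eqref{pair} holds with $R_\pm=T_\pm^{-1}$. Since $m=\mu$ on $Y$, the inequality $\mu(a)\leq m(a')$ gives $m(y_-)=m(y_+)$.

We claim that this common value is $k-1$. If it is smaller, \eqref{back} shows that $T_j^{-1}Y\subset Y\cup\{\nu\geq2\}$ for all $j$. The strict contraction $T_c^{-1}$ does not preserve $Y$, so $\{\nu\geq2\}$ has a largest element $\beta$. Two distinct maps $T_i,T_j$ fix $\beta$. The points $T_i^{-1}y_-$ and $T_j^{-1}y_-$ are distinct and exceed $\beta$, yet both must equal $y_+$. This proves the claim. In all cases $kp-2\leq N\leq kp+c$, that is, $n+1\leq kp\leq n+c+3$.

\smallskip
\emph{Step 4: the degrees.} Assume $d_1<d_2$. We must show that $d_1=2$. Let $[s,t]$ be the convex hull of $B\cup Y$. We claim that $T_1^{-1}t<\alpha_-$. This is clear if $\alpha_1=\alpha_-$. Otherwise the graph of $T_-$ is steeper than that of $T_1$, and they cross at a point $(a,a')\in E^2$ with $a<\alpha_-<a'$. If $a\in Y$, then $a=y_-$ and $a'=y_+$. If not, $\mu(a)=k$, so \eqref{local} gives $m(a')>k$ and $a'\in B$. In both cases $a'\leq t$, and $T_1^{-1}t\leq a<\alpha_-$ as claimed.

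Symmetrically, $T_1^{-1}s>\alpha_+$. Since $T_1^{-1}$ does not increase distances, $[s,t]\neq[\alpha_-,\alpha_+]$. Hence $Y=\{s,t\}$, and by \eqref{back} the map $T_1^{-1}$ exchanges $s$ and $t$. Its slope is $-1$, so $d_1=2$.
\end{proof}

\begin{corollary}\label{threshold}
Assume that $3\leq d_1<d_2$, and let $p>p_0$.
\begin{enumerate}[(a)]
\item If two of the degrees coincide, then $p$ occurs in no dimension.
\item Otherwise there is an integer $N_p$ with $|H|\leq N_p\leq p-1$ such that $p$ occurs in dimension $n$ exactly when $n+c+1\geq N_p$. If each quotient $(1-d_i)/(1-d_j)$, $i\neq j$, generates $H$, one can take $N_p=|H|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{dichotomy}. For (b), its proof shows that every automorphism of order $p$ can be normalized so that all $b_j=0$, and that $N\geq|H|$. Sets $S$ containing $0$ then impose no condition in Lemma~\ref{smooth}, so we may increase $m(0)$ freely. This gives the threshold $N_p$. It remains to check \eqref{global} for $m=\one_{\fp^*}$, and for $m=\one_H$ under the last hypothesis.

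Let $m=\one_{\fp^*}$. For $|S|=1$, \eqref{global} holds because the $1-d_j$ are distinct and nonzero. For $|S|\geq2$, some $j\in J$ has $d_j-1\geq|J|+1$, and $(d_j-1)*S\neq\fp$ since $j\notin L(S)$. By Cauchy--Davenport, this sumset has at least $(|J|+1)(|S|-1)\geq|S|+|J|-1$ nonzero elements.

Let $m=\one_H$, and put $Q=\{1-d_j:j\in J\}$. The product set $QS$ lies in $H\cap W(S,J)$ and misses $S$. So its stabilizer in $H$ is a proper subgroup, modulo which the elements of $Q$ are distinct. Kneser's theorem gives $|QS|\geq|S|+|J|-1$.
\end{proof}

\begin{remark}
The equality $N_p=|H|$ can fail, so the direct analogue of the hypersurface criterion is false. Take the multidegree $(3,9)$ and a Mersenne prime $p=2^k-1>p_0$, for instance with $k=57885161$. Then $H=\langle-2\rangle$ has order $2k$. If $N=2k$, then $m$ is the indicator of a coset $aH$. Let $S=a\langle2\rangle$. No positive multiple of $p$ is a sum of fewer than $k$ powers of $2$, so $L(S)=\emptyset$. For $J=\{1,2\}$, the left side of \eqref{global} is at most $k$ and the right side is $k+1$.

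For unequal degrees we have no closed formula for $N_p$ in general. Nor do we list the primes $p\leq p_0$ that occur, or the residues that occur in Theorem~\ref{dichotomy}(b). For each given $n$, $p$ and multidegree, Lemma~\ref{smooth} decides the question by a finite computation.
\end{remark}

\end{document}
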